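\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[top=3cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Vol}{\mathrm{Vol}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Rare topologies of random geometric complexes]{Rare topologies of random geometric complexes in the thermodynamic limit}
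\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the tail of the universal limit law for the homotopy types of random geometric complexes, and the large deviations of their Betti numbers. In the plane the tail changes from exponential to stretched exponential at the percolation threshold, as had been expected. In every dimension $d\geq3$ this picture fails. Away from the threshold, a component has $k$-th Betti number at least $t$ with probability $\exp(-(1+o(1))I(t))$, where $I(t)\asymp t^{1/m}\log t$, $m=\min\{k+1,\lceil d/2\rceil\}$, and $I$ does not depend on the radius. The threshold is nevertheless a singular point of the limit law in every dimension. We also prove a large deviation principle for the Betti numbers of the whole complex at every radius. For $d\geq3$ its rate function vanishes above the mean, and the upper tail is governed by the same function $I$.
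\end{abstract}
\maketitle

\section{Introduction}

Auffinger, Lerario, and Lundberg \cite{ALL}, building on work of Nazarov and Sodin \cite{NS} and of Sarnak and Wigman \cite{SW} on nodal sets, proved that the homotopy types of the components of a random geometric complex obey a limit law in the thermodynamic regime. The limit is the same on all compact Riemannian manifolds of a given dimension. Their argument identifies its support but gives no estimates. Following a suggestion of Kahle, they asked how the limit law responds to the percolation threshold, and specifically whether the decay of its tail has a phase transition there.

Dowling and Lundberg \cite{DL} answered the analogous question for site percolation on the cubical grid. Sorting homotopy types by a Betti number, they showed that the tail is at most $e^{-ct}$ below the threshold and at least $\exp(-Ct^{(d-1)/d})$ above it. They conjectured a power law at the threshold, and asked whether the limit law of \cite{ALL} also has an exponential tail below the threshold and a subexponential one above it.

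A parallel problem concerns the Betti numbers of the whole complex. In the thermodynamic regime these satisfy a law of large numbers and a central limit theorem \cite{YSA,HST,GTT}, and \cite{YSA} contains a stretched exponential concentration bound. Large deviation principles are known in the sparse regime \cite{HO} and for cubical complexes \cite{KHMT}. To our knowledge, neither such a principle nor the order of the upper tail was known for geometric complexes in the thermodynamic regime.

We solve both problems. In dimension three and higher the answer differs from the lattice answer. Large Betti numbers are produced by \emph{condensation}: comparatively few points gather in a small region, in very accurately chosen positions. This is more likely than the formation of a large cluster, and to leading order its cost does not depend on the radius.

\subsection{The limiting homotopy measure}
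Fix $d\geq2$ and $1\leq k\leq d-1$. Homology has coefficients in a fixed field, and
\[ m=\min\{k+1,\lceil d/2\rceil\}. \]
Thus $m=1$ in the plane and $m\geq2$ when $d\geq3$. We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants for large values of the argument.

Let $P$ be a Poisson process of unit intensity in $\R^d$ and consider the union of the closed balls $B(p,\alpha)$, $p\in P$. It is homotopy equivalent to the associated \v{C}ech complex. It has an unbounded component when $\alpha$ is above the percolation threshold $\alpha_c\in(0,\infty)$, and none when $\alpha$ is below it. Let $\G$ be the countable set of homotopy types of connected finite unions of congruent balls in $\R^d$. By \cite[Theorems 1.1 and 1.3]{ALL}, the empirical distribution of the types of the components inside a growing ball converges to a probability measure
\[ \mu_\alpha=\sum_{\gamma\in\G}a_\gamma(\alpha)\delta_\gamma,\qquad a_\gamma(\alpha)>0. \]
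The same measure is the limit for $n$ random balls of radius $\alpha n^{-1/d}$ on any compact $d$-dimensional manifold of unit volume. As in \cite{DL}, its tail is
\[ T_\alpha(t)=\mu_\alpha\{\gamma\in\G: b_k(\gamma)\geq t\}. \]

\begin{thm}\label{thm:tail}
Let $d\geq3$. There is a function $I$, independent of $\alpha$, such that $I(t)\asymp t^{1/m}\log t$ and, for every $\alpha\neq\alpha_c$,
\[ \log T_\alpha(t)=-(1+o(1))\,I(t)\qquad\text{as }t\to\infty. \]
\end{thm}

In particular the subcritical tail is never exponential, and $\log T_\alpha(t)/\log T_{\alpha'}(t)\to1$ even when $\alpha<\alpha_c<\alpha'$. The function $I$ is defined in \eqref{eq:I} by the volume of an explicit set of configurations. The plane is the only dimension in which the expected dichotomy holds.

\begin{thm}\label{thm:plane}
Let $d=2$. Then $-\log T_\alpha(t)\asymp t$ for $\alpha<\alpha_c$, and $-\log T_\alpha(t)\asymp\sqrt t$ for $\alpha>\alpha_c$.
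\end{thm}

The threshold itself can be read off from the limit law in every dimension.

\begin{thm}\label{thm:critical}
Let $d\geq2$.
\begin{enumerate}
\item As $\alpha\uparrow\alpha_c$ we have $\int b_k^2\,d\mu_\alpha\geq c/(\alpha_c-\alpha)$ for some $c>0$.
\item The map $\alpha\mapsto\mu_\alpha\in\ell^1(\G)$ is real analytic on $(0,\alpha_c)$ and has no analytic continuation across $\alpha_c$. Each ratio $a_\gamma/a_{\gamma'}$ is real analytic on all of $(0,\infty)$.
\item If $d=2$, then $ct^{-2}\leq T_{\alpha_c}(t)\leq Ct^{-1}$ for $t\geq1$. If $d$ is sufficiently large, then $T_{\alpha_c}(t)\asymp t^{-3/2}$.
\end{enumerate}
\end{thm}

\begin{remark}
Part (3) is the continuum form of the power law conjectured in \cite{DL}. We do not prove it in the remaining dimensions. There the proof gives $T_{\alpha_c}(t)\leq C/t$, and it gives $\int b_k^2\,d\mu_{\alpha_c}=\infty$ provided there is no unbounded component at $\alpha_c$. We also leave open whether $I(t)/(t^{1/m}\log t)$ converges.
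\end{remark}

The exponent $m$ comes from extremal geometry. Edelsbrunner and Pach \cite{EP} proved that the largest $k$-th Betti number of a union of $N$ congruent balls has order $N^m$. To estimate probabilities we need an extremal configuration that survives perturbations of polynomial size.

\begin{prop}[Existence of rich topologies]\label{prop:rich}
Let $d\geq3$. For every sufficiently large integer $N$ there is a set of at most $CN$ points in $B(0,4/3)$, at mutual distances at least $N^{-3}$, with the following property. If each point is moved by at most $N^{-6}/30$, then the union of the unit balls around the new points is connected and has $b_k\geq(N-1)^m$.
\end{prop}

The configuration is modeled on those of \cite{EP}, and for $d=3$ it agrees to leading order with their pair of linked arcs. We analyze it by a change of coordinates and linking numbers, which yields the tolerance for all $d$ and $k$ at once.

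\subsection{The Betti numbers of the whole complex}
Let $X_L$ be the $k$-th Betti number of the union of the balls $B(p,\alpha)$ with $p\in P\cap[0,L)^d$. By \cite{YSA}, $X_L/L^d$ converges in $L^1$ to a constant $\beta=\beta_k(\alpha)$.

\begin{thm}\label{thm:LDP}
For every $d\geq2$ and every $\alpha>0$, the variables $X_L/L^d$ satisfy a large deviation principle with speed $L^d$ and a convex rate function $J$, which is finite and positive on $[0,\beta)$.
\begin{enumerate}
\item If $d=2$, then $J$ is also positive on $(\beta,\infty)$.
\item If $d\geq3$, then $J$ vanishes on $[\beta,\infty)$, and for every $x>0$
\[ \log\PP\{X_L\geq(\beta+x)L^d\}=-(1+o(1))\,I(xL^d), \]
where $I$ is the function of Theorem \ref{thm:tail}.
\end{enumerate}
\end{thm}

For example, in a cube of volume $V$ in $\R^3$, a deficit of one percent in the number of cavities has probability $\exp(-\Theta(V))$, whereas an excess of one percent has probability $\exp(-\Theta(\sqrt V\log V))$.

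\begin{remark}
Chatterjee and Harel \cite{CH} showed that an excess of edges in a random geometric graph is caused by a localized clump of points. That work is the closest precedent for the mechanism found here. Betti numbers, however, are neither monotone nor local, and a clump creates enough topology only if its points are specially arranged.
\end{remark}

\noindent{\bf Outline of the paper.}
Section \ref{sec:prelim} collects the tools. In Section \ref{sec:cond} we define $I$, establish the condensation estimate, and deduce Theorem \ref{thm:tail}. Theorem \ref{thm:LDP} is proved in Section \ref{sec:LDP}, and Theorems \ref{thm:plane} and \ref{thm:critical} in Section \ref{sec:threshold}. The proof of Proposition \ref{prop:rich}, which uses no probability, is in Section \ref{sec:rich}.

\noindent{\bf Historical Note.}
As observed in \cite{ALL}, the study of the numbers $\beta_k(\alpha)$ was proposed by Arnold in 1973 \cite[Problem 1973-28]{Arnold}. The configurations of \cite{EP} descend from Lenz's construction for the problem of Erd\H{o}s on repeated distances. Theorem \ref{thm:LDP} connects the two questions: configurations of Lenz type determine the order of the upper deviations from Arnold's averages.

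\section{Preliminary material}\label{sec:prelim}

We rescale so that the balls have radius $1$ and $P$ has intensity $\lambda=\alpha^d$, and we put $\lambda_c=\alpha_c^d$. For a locally finite set $Y$, let $\U(Y)=\bigcup_{y\in Y}B(y,1)$ and $b(Y)=b_k(\U(Y))$. We call $Y$ connected if $\U(Y)$ is connected. The \emph{components} of $Y$ are the sets of centers of the components of $\U(Y)$. Except in Section \ref{sec:rich}, point sets are assumed to be in general position, which holds almost everywhere for all the measures that we use. Positive constants $c,C$ may depend on $d$ and $\lambda$ and may change from line to line.

\subsection{Geometry}
A \emph{cell} is an integer translate of $Q_0=[0,1)^d$. For a cell $Q$, let $Q^+$ be the concentric cube made of $5^d$ cells. It contains $B(y,2)$ for each $y\in Q$. Points in different components are more than $2$ apart, so a cell meets at most $C$ components of any set. For finite $Y$ put
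\[ \Phi(Y)=\sum_Q|Y\cap Q|^m. \]
The \emph{interface} of a partition $Y=\bigsqcup_iY_i$ is the set of points of $Y$ within distance $2$ of a point in a different part.

\begin{lemma}\label{lemma:split}
For finite $Y$ we have $b(Y)\leq C\Phi(Y)$. If $Y=\bigsqcup_iY_i$ has interface $Y_*$, then
\[ \Big|b(Y)-\sum_ib(Y_i)\Big|\leq C_0\Phi(Y_*), \]
where $C_0$ depends only on $d$.
\end{lemma}

\begin{proof}
Let $K(Y)$ be the alpha complex of $Y$. A subset $\sigma\subset Y$ is a simplex if there is a point $p$ with $|p-y|=\dist(p,Y)\leq1$ for all $y\in\sigma$. This is the nerve of the cover of $\U(Y)$ by the intersections of the balls with their Voronoi regions, so it is homotopy equivalent to $\U(Y)$. It is a subcomplex of the Delaunay triangulation. By the Upper Bound Theorem \cite{McM} (see \cite[Section 1]{EP}), its number $f(Y)$ of $k$-simplices is at most $C|Y|^m$.

If $\sigma\in K(Y)$ and $\sigma\subset Y'\subset Y$, then $\sigma\in K(Y')$. Since simplices have diameter at most $2$,
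\[ b(Y)\leq f(Y)\leq\sum_Qf(Y\cap Q^+)\leq C\Phi(Y). \]

Now compare $K(Y)$ with $K'=\bigsqcup_iK(Y_i)$. Whether a set containing $y$ is a simplex depends only on the points in $B(y,2)$. Hence a simplex belonging to exactly one of the two complexes is contained in $Y_*$. Let $\Sigma$ be the set of $k$-simplices of $K(Y)\cup K'$ contained in $Y_*$. Then
\[ |\Sigma|\leq f(Y_*)+\sum_if(Y_*\cap Y_i)\leq C\Phi(Y_*). \]
The numbers of $k$-simplices in the two complexes differ by at most $|\Sigma|$, and so do the ranks of $\partial_k$. The images of $\partial_{k+1}$ agree modulo the span of $\Sigma$, so their dimensions also differ by at most $|\Sigma|$. Thus the $k$-th Betti numbers differ by at most $3|\Sigma|$.
\end{proof}

Lower bounds will come from the following standard observation.

\begin{lemma}\label{lemma:link}
Let $U\subset\R^n$. Suppose that $S_1,\dots,S_r$ are $k$-spheres in $U$ and $S_1',\dots,S_r'$ are $(n-k-1)$-spheres in $\R^n\setminus U$, and that the linking number of $S_i$ and $S'_j$ is $\pm\delta_{ij}$. Then the classes $[S_i]$ are linearly independent in $H_k(U)$.
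\end{lemma}

\begin{proof}
Linking with $S_j'$ is a linear functional on $H_k(U)$.
\end{proof}

\subsection{Measure theory}
Define a measure $\rho$ on finite connected configurations, taken up to translation, by
\[ \rho(\A)=\sum_{n\geq1}\frac1{n!}\int\mathbf 1_\A(\{0,x_2,\dots,x_n\})\,dx_2\cdots dx_n. \]
It does not involve $\lambda$. If the points are listed from left to right, that is, by increasing first coordinate, then $\rho$ is Lebesgue measure on the $n-1$ successive differences. Put $v(Y)=\Vol\big(\bigcup_{y\in Y}B(y,2)\big)$, so that $v(Y)\leq C|Y|$, and set
\begin{equation}\label{eq:nu}
\nu(dY)=\nu_\lambda(dY)=\lambda^{|Y|}e^{-\lambda v(Y)}\rho(dY).
\end{equation}
By the Mecke formula \cite{LP}, $\nu(\A)$ is the expected number of finite components of $P$ that have shape in $\A$ and leftmost point in $Q_0$. Let $\Cl$ be the component of $0$ in $P\cup\{0\}$. The same formula gives, for $g\geq0$,
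\begin{equation}\label{eq:palm}
\int\sum_{y\in Y}g(Y-y)\,\nu(dY)=\lambda\,\EE\big[g(\Cl);|\Cl|<\infty\big],
\qquad\text{so}\qquad
\nu(\A)=\lambda\,\EE\big[|\Cl|^{-1};\Cl\in\A\big].
\end{equation}
The total mass $|\nu|$ lies between $\lambda e^{-\lambda v(\{0\})}$ and $\lambda$.

In \cite{ALL} the coefficient $a_\gamma$ is proportional to the limiting expected number, per unit volume, of components of type $\gamma$ inside a large ball. By dominated convergence this number is $\nu\{Y:\U(Y)\text{ has type }\gamma\}$. Hence $\mu_\alpha$ is the law of the type of $\U(Y)$ under $\nu/|\nu|$, and
\begin{equation}\label{eq:T}
T_\alpha(t)=\nu\{b\geq t\}/|\nu|.
\end{equation}

\begin{lemma}[Concatenation]\label{lemma:glue}
Let $\Ec$ be a measurable set of $r$-tuples of connected configurations satisfying $\sum b(Y_i)\geq t$, $\sum|Y_i|\leq n$, and $\sum\diam Y_i\leq\ell$. Then
\[ \rho^{\otimes r}(\Ec)\leq(Cn)^r\,\rho\{Y: b(Y)\geq t,\ |Y|\leq n+r,\ \diam Y\leq\ell+4r\}. \]
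\end{lemma}

\begin{proof}
We first join two configurations. Place the rightmost point of $Y_1$ at $0$, choose $w,w'$ in the ball $B(1.95e_1,0.01)$, and place the leftmost point of $Y_2$ at $w+w'$. The set $Y=Y_1\cup\{w\}\cup Y_2$ is connected, while $\U(Y_1)$ and $\U(Y_2)$ are disjoint.

A point $p\in\U(Y_1)\cap B(w,1)$ has $0.94\leq p_1\leq1$, and so it is within distance $1/2$ of the first axis. Slide $p$ in the direction $-e_1$ until $p_1=0$. Its distance to every point of $Y_1$ decreases, and it arrives in $B(0,1)\subset\U(Y_1)$. So the inclusion of $\U(Y_1)\cap B(w,1)$ in $\U(Y_1)$ is null-homotopic. The same holds for $Y_2$. Since $k\geq1$, the Mayer--Vietoris sequence gives $b(Y)\geq b(Y_1)+b(Y_2)$.

Join $Y_1,\dots,Y_r$ successively in this way. The result belongs to the set on the right of the claimed inequality. For fixed sizes $|Y_i|$, the operation concatenates the lists of differences and inserts the chosen vectors $w,w'$ between them. It is therefore injective and preserves Lebesgue measure. The inserted vectors range over a set of measure $c^{r-1}$, and there are at most $n^r$ choices of sizes.
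\end{proof}

\subsection{Continuum percolation}
We use the following known results.

\begin{thm}\label{thm:perc}
Let $d\geq2$.
\begin{enumerate}
\item[(a)] \cite[Chapter 10]{Penrose} If $\lambda<\lambda_c$, then $\PP\{|\Cl|\geq n\}\leq Ce^{-cn}$. If $\lambda>\lambda_c$, then $-\log\PP\{n\leq|\Cl|<\infty\}\asymp n^{(d-1)/d}$.
\item[(b)] \cite{HHLM,CD} As $\lambda\uparrow\lambda_c$, $\EE|\Cl|\geq c/(\lambda_c-\lambda)$ with $c$ independent of $\lambda$.
\item[(c)] \cite{CD,HHLM} If $d$ is sufficiently large and $\lambda=\lambda_c$, then $\PP\{|\Cl|\geq n\}\asymp n^{-1/2}$.
\item[(d)] \cite{ATT} If $d=2$, $\lambda=\lambda_c$ and $\kappa>0$, the probability that $\U(P)$ crosses $[0,\kappa n]\times[0,n]$ from left to right stays bounded away from $0$ and $1$ as $n\to\infty$.
\end{enumerate}
\end{thm}

\section{Condensation in dimension at least three}\label{sec:cond}

In this section $d\geq3$, $t$ is large, and
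\[ s=t^{1/m},\qquad M=t^{1/(10m)}. \]
We define
\begin{equation}\label{eq:I}
\A_t=\big\{Y: b(Y)\geq t,\ |Y|\leq s\sqrt{\log t},\ \diam Y\leq(\log t)^2\big\},\qquad I(t)=-\log\rho(\A_t).
\end{equation}
By \eqref{eq:nu}, for each fixed $\lambda$,
\begin{equation}\label{eq:nuA}
\nu(\A_t)=\exp\big(-I(t)+O(s\sqrt{\log t})\big).
\end{equation}

Let $\Rc_N$ be the set of perturbed configurations in Proposition \ref{prop:rich}, and let $n\leq CN$ be their number of points. They have diameter at most $3$. Hold one point fixed and let each of the others range over its ball of radius $N^{-6}/30$. These balls are disjoint, so
\begin{equation}\label{eq:rich}
\rho(\Rc_N)\geq\frac1n\,(cN^{-6d})^{n-1}\geq\exp(-CN\log N).
\end{equation}

Let $\Lambda$ be a Borel set covered by at most $t^{d+1}$ cells. Call a cell \emph{dense} if it contains more than $M$ points of $P\cap\Lambda$, and let $\D$ be the number of points of $P\cap\Lambda$ in dense cells. For $Y\subset P\cap\Lambda$, let $Y^\circ$ be the set of points of $Y$ outside the dense cells.

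\begin{lemma}\label{lemma:dense}
For large $t$ and all $y>0$, we have $\PP\{\D\geq y\}\leq2t^{-y/(20m)}$.
\end{lemma}

\begin{proof}
For $j>M$ and large $t$ we have $(\lambda\sqrt M)^j/j!\leq(e\lambda/\sqrt M)^j\leq2^{-j}$. By independence of the cells,
\[ \EE M^{\D/2}\leq\Big(1+\sum_{j>M}2^{-j}\Big)^{t^{d+1}}\leq2. \]
Apply Markov's inequality.
\end{proof}

\begin{lemma}\label{lemma:order}
We have $I(t)\asymp s\log t$.
\end{lemma}

\begin{proof}
For $N=\lceil s\rceil+1$ we have $\Rc_N\subset\A_t$, so the upper bound follows from \eqref{eq:rich}.

For the lower bound take $\lambda=1$ and $\Lambda=[-3t,3t]^d$. If $P$ has a component $Y\in\A_t$ with leftmost point in $Q_0$, then Lemma \ref{lemma:split} gives
\[ t\leq C\Phi(Y)\leq C\big(|Y|M^{m-1}+\D^m\big)=o(t)+C\D^m. \]
At most $C$ components meet $Q_0$, so $\nu(\A_t)\leq C\,\PP\{\D\geq cs\}\leq\exp(-cs\log t)$. Compare this with \eqref{eq:nuA}.
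\end{proof}

The main step is the next proposition. It says that, to leading order, dense cells cannot contribute to the Betti number more cheaply than a single configuration in $\A_t$ does.

\begin{prop}\label{prop:cond}
Fix $\lambda>0$ and $0<\e<1/2$. For large $t$, uniformly in $\Lambda$, the probability that some union $Y$ of components of $P\cap\Lambda$ satisfies
\begin{equation}\label{eq:excess}
b(Y)\geq b(Y^\circ)+(1-\e)t
\end{equation}
is at most $\exp\big(-I(t)+C\e^{1/m}s\log t\big)$, where $C$ does not depend on $\e$.
\end{prop}

\begin{proof}
We first localize the excess in $O(\log t)$ cells. By Lemmas \ref{lemma:dense} and \ref{lemma:order} there is a constant $K$ with $\PP\{\D>Ks\}\leq e^{-2I(t)}$. We may therefore assume that $\D\leq Ks$.

Call a cell \emph{heavy} if it contains more than $s/\log t$ points of $P\cap\Lambda$. Heavy cells are dense, so there are at most $K\log t$ of them. Let
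\[ Z=\Lambda\cap\bigcup_{Q\text{ heavy}}Q^+. \]
Let $W$ consist of the points of $P\cap\Lambda$ whose cell is not heavy and is at most four steps, in each coordinate, from a dense cell. There are at most $Ks/M$ dense cells. Estimating the dense cells and the other cells separately, and using $m\geq2$, we get
\[ \Phi(W)\leq Ks\Big(\frac{s}{\log t}\Big)^{m-1}+9^d\,\frac{Ks}{M}\,M^m=O\Big(\frac t{\log t}\Big). \]

Partition $Y$ into $Y\cap Z$, $Y^\circ\setminus Z$ and the remaining set $Y'$, which is contained in $W$. Partition $Y^\circ$ into $Y^\circ\cap Z$ and $Y^\circ\setminus Z$. Every point of either interface is within four steps of a dense cell. No such point is in a heavy cell, since all points of $\Lambda$ within distance $2$ of a point in a heavy cell belong to $Z$. Both interfaces are therefore contained in $W$, and Lemma \ref{lemma:split} yields
\[ b(Y)\leq b(Y\cap Z)+b(Y^\circ\setminus Z)+C\Phi(W)\leq b(Y\cap Z)+b(Y^\circ)+O(t/\log t). \]
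The set $Y\cap Z$ is a union of components of $P\cap Z$, so $b(Y\cap Z)\leq b(P\cap Z)$. Also $|P\cap Z|\leq\D+5^dKM\log t$. Thus \eqref{eq:excess} implies
\begin{equation}\label{eq:Z}
b(P\cap Z)\geq(1-2\e)t\qquad\text{and}\qquad|P\cap Z|\leq(K+1)s.
\end{equation}

There are $\exp(O(\log^2t))$ possible sets $Z$. It remains to bound the probability of \eqref{eq:Z} for a fixed one. Let $Y_1,\dots,Y_r$ be the components of $P\cap Z$. Each cell meets at most $C$ of them, and a connected set meeting $j$ cells has diameter at most $Cj$. Hence $r\leq C\log t$ and $\sum\diam Y_i\leq C\log t$. Let $\Ec_r$ be the set of $r$-tuples of connected configurations with
\[ \sum b(Y_i)\geq(1-2\e)t,\qquad\sum|Y_i|\leq(K+1)s,\qquad\sum\diam Y_i\leq C\log t. \]
On $n$-point sets, the law of $P\cap Z$ is $e^{-\lambda\Vol(Z)}\lambda^n\,dx_1\cdots dx_n/n!$. Describing each component by its shape and its leftmost point, we see that \eqref{eq:Z} has probability at most
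\[ \max\{1,\lambda\}^{(K+1)s}\sum_{1\leq r\leq C\log t}\Vol(Z)^r\rho^{\otimes r}(\Ec_r). \]

To make up the missing $2\e t$, set $N=\lceil(2\e t)^{1/m}\rceil+1$ and apply Lemma \ref{lemma:glue} to $\Ec_r\times\Rc_N$. The concatenated configurations have $b\geq t$, $O(s)$ points, and diameter $O(\log t)$, so they belong to $\A_t$. Therefore
\[ \rho^{\otimes r}(\Ec_r)\,\rho(\Rc_N)\leq(Cs)^{r+1}e^{-I(t)}. \]
By \eqref{eq:rich}, $\rho(\Rc_N)\geq\exp(-C\e^{1/m}s\log t)$. All the other factors, including the number of sets $Z$, are $e^{O(s)}$. This proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tail}}
The order of $I$ is given by Lemma \ref{lemma:order}. The lower bound on $T_\alpha(t)$ follows from \eqref{eq:T} and \eqref{eq:nuA}.

For the upper bound, since $\lambda\neq\lambda_c$ and $(d-1)/d\geq2/3$, Theorem \ref{thm:perc}(a) and \eqref{eq:palm} give
\[ \nu\{|Y|>t^{4/5}\}\leq C\exp(-ct^{8/15}). \]
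This is negligible, because $8/15>1/2\geq1/m$.

Take $\Lambda=[-3t,3t]^d$. A component $Y$ of $P$ that meets $Q_0$ and has at most $t^{4/5}$ points is a component of $P\cap\Lambda$. By Lemma \ref{lemma:split},
\[ b(Y^\circ)\leq C|Y|M^{m-1}\leq Ct^{9/10}\leq\e t. \]
If $b(Y)\geq t$, then $Y$ satisfies \eqref{eq:excess}. At most $C$ components meet $Q_0$, so Proposition \ref{prop:cond} gives
\[ \nu\{b\geq t,\ |Y|\leq t^{4/5}\}\leq C\exp\big(-I(t)+C\e^{1/m}s\log t\big). \]
Since $\e$ is arbitrary and $I(t)\asymp s\log t$, the theorem follows. \qed

\section{Large deviations for the whole complex: proof of Theorem \ref{thm:LDP}}\label{sec:LDP}

The statement is unaffected by our rescaling. Write $\Lambda=[0,L)^d$, $V=L^d$, $X_L=b(P\cap\Lambda)$ and $\beta=\lim\EE X_L/V$.

\subsection{The upper tail in dimension at least three}
Fix $x>0$ and $0<\e<1/2$. Put $t=xV$ and $Y=P\cap\Lambda$, and use the notation of Section \ref{sec:cond}.

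If $X_L\geq\beta V+t$, then either \eqref{eq:excess} holds or $b(Y^\circ)\geq\beta V+\e t$. By Lemmas \ref{lemma:split} and \ref{lemma:dense},
\[ \EE b(Y^\circ)\leq\EE X_L+CVM^m\,\PP\{\D\geq M\}=\beta V+o(V). \]
The variable $b(Y^\circ)$ is a function of the independent contents of $O(V)$ cells. By Lemma \ref{lemma:split}, resampling one cell almost surely changes it by at most $CM^m=Ct^{1/10}$. The Azuma--Hoeffding inequality gives
\[ \PP\{b(Y^\circ)\geq\beta V+\e t\}\leq\exp(-c_{\e,x}t^{4/5}), \]
which is negligible compared with $e^{-I(t)}$. Proposition \ref{prop:cond}, with $\e\to0$, now gives the upper bound in (2).

For the lower bound choose disjoint cubes $B,B'\subset\Lambda$ of side $3(\log t)^2$. Require that $P\cap B$ have shape in $\A_t$ and that $P\cap B'$ have shape in $\A_{\e t}$, each with its leftmost point in the central unit cube. This event has probability
\[ \exp\big(-I(t)-I(\e t)+O(s\sqrt{\log t})\big). \]
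When it occurs, both configurations are components of $Y$, so
\[ X_L\geq(1+\e)t+X',\qquad X'=b\big(Y\setminus(B\cup B')\big). \]
The variable $X'$ is independent of the event. By Lemma \ref{lemma:split}, $\EE|X_L-X'|=O((\log t)^{2d})$, so $X'\geq\beta V-\e t$ with probability tending to one. Since $I(\e t)\leq C\e^{1/m}s\log t$, letting $\e\to0$ proves the asymptotic formula in (2).

\subsection{The rate function}
Now let $d\geq2$. We use the subadditive method of Ruelle and Lanford. Set
\[ J^+(x)=\lim_{\e\downarrow0}\limsup_{L\to\infty}\Big(-\frac1V\log\PP\{|X_L/V-x|<\e\}\Big), \]
and define $J^-$ in the same way with $\liminf$. We claim that
\begin{equation}\label{eq:convex}
J^+\Big(\frac{x+x'}2\Big)\leq\frac{J^-(x)+J^-(x')}2.
\end{equation}

Assume that the right side is finite. Fix $\e$, and choose large $\ell,\ell'$ that nearly attain the two lower limits. Pack one half of $\Lambda$ with cubes of side $\ell$ and the other half with cubes of side $\ell'$, separated by corridors of width $3$. The uncovered fraction of the volume is $\eta=O(1/\ell+1/\ell')+o(1)$ as $L\to\infty$. Require that the uncovered region contain no points, which has probability $e^{-\lambda\eta V}$. Require also that in each small cube the normalized Betti number be within $\e$ of $x$ or $x'$, according to its half. These events are independent. When they all occur, $X_L$ is exactly the sum of the contributions of the small cubes, so $X_L/V$ is within $\e+O(\eta)$ of $(x+x')/2$. Letting $L\to\infty$, then $\ell,\ell'\to\infty$, and then $\e\to0$ proves \eqref{eq:convex}.

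Taking $x=x'$ shows that $J^+=J^-$. Call this function $J$. By \cite[Theorem 4.1.11]{DZ}, $J$ is lower semicontinuous, and the large deviation bounds hold for open sets and for compact sets. By \eqref{eq:convex}, $J$ is convex. The law of large numbers gives $J(\beta)=0$, and the event that $\Lambda$ is empty gives $J(0)\leq\lambda$. Thus $J$ is finite on $[0,\beta]$.

\subsection{The zeros of the rate function}
Fix an integer $\ell\geq10$, and let $B$ range over the translates of $[0,\ell)^d$ by $\ell\Z^d$ that lie in $\Lambda$. Let $B^\partial$ be the union of the cells within distance $2$ of $\partial B$, and put
\[ \xi_B=b(P\cap B),\qquad\zeta_B=C_0\Phi(P\cap B^\partial). \]
Then $\EE\xi_B=(\beta+o(1))\ell^d$ and $\EE\zeta_B=O(\ell^{d-1})$ as $\ell\to\infty$.

Partition $P\cap\Lambda$ into the sets $P\cap B$ for which $\xi_B>\zeta_B$, and one further part containing all other points. The interface lies in the union of the corresponding sets $B^\partial$, so Lemma \ref{lemma:split} gives
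\[ X_L\geq\sum_B(\xi_B-\zeta_B)_+. \]
Given $x<\beta$, choose $\ell$ so that the summands have mean greater than $x\ell^d$. They are nonnegative and identically distributed, and they split into $2^d$ families of independent variables. Chernoff's bound for each family gives $\PP\{X_L\leq xV\}\leq e^{-cV}$ for large $L$. Hence $J>0$ below $\beta$.

Suppose that $d=2$. Then $\Phi(Y)=|Y|$, and Lemma \ref{lemma:split} gives
\[ X_L\leq\sum_B(\xi_B+\zeta_B)+C\Big|P\cap\Lambda\setminus\bigcup_BB\Big|. \]
All the terms have finite exponential moments of every order, and the last region has area $O(\ell L)$. Chernoff's bound now shows that $J>0$ above $\beta$. The inequality $X_L\leq C|P\cap\Lambda|$ gives exponential tightness, so the upper bound extends to closed sets.

Suppose that $d\geq3$, and fix $x>0$. By Lemma \ref{lemma:order} there is a constant $A$ with $I(AxV)\geq2I(xV)$ for large $L$. The asymptotic formula in (2) then gives
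\[ \PP\{\beta+x\leq X_L/V\leq\beta+Ax\}=e^{-o(V)}. \]
So $J$ has a zero in this compact interval. Since $x$ is arbitrary, convexity shows that $J$ vanishes on $[\beta,\infty)$. The upper bound is therefore trivial for closed sets that are unbounded above. For the other closed sets it follows from the compact case, because $X_L\geq0$. \qed

\section{The planar case and the percolation threshold}\label{sec:threshold}

Theorems \ref{thm:plane} and \ref{thm:critical} rest on the fact that a large finite component almost always has a large Betti number. This is a continuum version of the pattern theorem of Madras \cite{Madras}. Protected local cycles were used for a related purpose in \cite{DL}.

\begin{prop}\label{prop:pattern}
Let $d\geq2$. There are $\delta,C>0$, uniform for $\lambda$ in a compact subset of $(0,\infty)$, such that for all $n$
\[ \PP\{n\leq|\Cl|<\infty,\ b(\Cl)<\delta n\}\leq Ce^{-\delta n}. \]
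\end{prop}

\begin{proof}
Partition $\R^d$ into \emph{blocks}, the translates of $[-20,20)^d$ by $40\Z^d$. Partition each block into cubes of side $1/d$, called \emph{tiles}. Their diameter is less than $1$.

Write $\R^d=\R^{d-k}\times\R^k$. In the central block let $S'$ be the sphere of radius $10$ about the origin in $\R^{d-k}\times\{0\}$. Let $S$ be the $k$-sphere of radius $5$ about $10e_1$ in $\R e_1\times\R^k$. These spheres link once and are at distance $5$. Let $A$ be the set of points of the block at distance at least $2$ from $S'$. It is connected, since $S'$ has codimension $k+1\geq2$. Call a tile \emph{allowed} if it meets $A$. Translate these definitions to every block.

A block is \emph{patterned} for $Y$ if the tiles occupied by $Y$ in that block are exactly the allowed ones. In this case the balls centered in the block cover $A$, and each of them meets $A$, so the points of $Y$ in the block form a connected set. Moreover $\U(Y)$ contains $S$ and misses $S'$. By Lemma \ref{lemma:link}, $b(Y)$ is at least the number of patterned blocks.

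Let $p_{N,j}$ be the probability that $\Cl$ is finite and meets exactly $N$ noncentral blocks, of which exactly $j$ are patterned. We claim that, for a constant $K\geq1$,
\begin{equation}\label{eq:switch}
(N-j)\,p_{N,j}\leq K(j+1)\,p_{N,j+1}.
\end{equation}
Let $\sigma=\sum_n\lambda^n\,dx_1\cdots dx_n/n!$. This measure on finite sets factors over disjoint regions. On finite connected sets $Y\ni0$, the law of $\Cl$ has density $e^{-\lambda v(Y)}$ with respect to the measure $\sigma$ on $Y\setminus\{0\}$.

Fix a noncentral block $B$ and a nonempty set $\mathcal O$ of its tiles, different from the set of allowed tiles. Let $G$ be the union of the tiles in the symmetric difference of these two sets. Suppose that $Y$ is counted by $p_{N,j}$ and occupies exactly the tiles $\mathcal O$ in $B$. Replace $Y\cap G$ by any configuration in $G$ that makes $B$ patterned, and call the result $Y'$.

The set $Y'$ is connected. Indeed, each point of $Y\setminus B$ is joined to $B$ by a chain in $Y$ with steps of length at most $2$. The first point of the chain in $B$ is within distance $2$ of $\partial B$, so it lies in $A$ and is retained. Hence $Y'$ is counted by $p_{N,j+1}$. Also $v(Y')\leq v(Y)+44^d$. For fixed $Y\setminus G$, the possible sets $Y\cap G$ have $\sigma$-measure at most $e^{40^d\lambda}$, while the replacements have $\sigma$-measure at least $\min\{1,\lambda d^{-d}\}^{(40d)^d}$. Integrating over $Y\setminus G$, and summing over the boundedly many $\mathcal O$ and then over $B$, proves \eqref{eq:switch}.

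By \eqref{eq:switch}, $p_{N,j}\leq p_{N,j+1}/2$ whenever $j+1\leq N/(4K)$. Therefore
\begin{equation}\label{eq:few}
\sum_{j\leq N/(8K)}p_{N,j}\leq4\cdot2^{-N/(8K)}.
\end{equation}
The closures of the blocks met by $\Cl$ have connected union. There are at most $e^{C(N+1)}$ such families of $N+1$ blocks containing the central one. The probability that a given family contains at least $n-1$ points of $P$ is at most $e^{C(N+1)-n}$, by Chernoff's bound. For small $\delta_1>0$, it follows that $\Cl$ has at least $n$ points and meets fewer than $\delta_1n$ noncentral blocks with probability at most $Ce^{-n/2}$. Summing \eqref{eq:few} over $N\geq\delta_1n$ completes the proof. All constants are locally uniform in $\lambda$.
\end{proof}

By \eqref{eq:palm}, \eqref{eq:T} and the proposition, for $n'\geq n$ we have
\begin{equation}\label{eq:size}
T_\alpha(\delta n)\geq\lambda^{-1}\nu\{|Y|\geq n\}-Ce^{-\delta n}\geq\frac1{n'}\PP\{n\leq|\Cl|\leq n'\}-Ce^{-\delta n}.
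\end{equation}
At the threshold we also need a bound in the other direction.

\begin{lemma}\label{lemma:upper}
For every $\alpha>0$ and $t\geq1$, we have $T_\alpha(t)\leq Ct^{-2}\,\EE[|\Cl|\wedge t]$.
\end{lemma}

\begin{proof}
By \eqref{eq:palm}, $\nu\{|Y|>t\}\leq\lambda t^{-2}\EE[|\Cl|\wedge t]$. For the smaller components put $D_y=|Y\cap B(y,\sqrt d)|$, so that $\Phi(Y)\leq\sum_{y\in Y}D_y^{m-1}$. Lemma \ref{lemma:split} and the Cauchy--Schwarz inequality give $b(Y)^2\leq C|Y|\sum_yD_y^{2m-2}$. With $D=|P\cap B(0,\sqrt d)|$, Markov's inequality and \eqref{eq:palm} yield
\[ \nu\{b\geq t,\ |Y|\leq t\}\leq Ct^{-2}\,\EE\big[(|\Cl|\wedge t)(1+D)^{2m-2}\big]. \]
If points $x_1,\dots,x_j$ are added to $P\cup\{0\}$, the component of $x_0=0$ is contained in the union, over $0\leq i\leq j$, of the component of $x_i$ in $P\cup\{x_i\}$. The Mecke formula therefore gives
\[ \EE\big[(|\Cl|\wedge t)\,D(D-1)\cdots(D-j+1)\big]\leq(j+1)(\EE D)^j\,\EE[|\Cl|\wedge t]. \]
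Expanding $(1+D)^{2m-2}$ in falling factorials finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:plane}}
In the plane $b(Y)\leq C|Y|$. Both upper bounds on $T_\alpha$ thus follow from \eqref{eq:palm} and Theorem \ref{thm:perc}(a).

With probability at least $e^{-Ct}$, a given horizontal row of $\lceil t\rceil$ blocks is patterned for $P$ and there is no other point within distance $2$ of the row. This produces a component with $b\geq t$ whose leftmost point is in the first block. So $T_\alpha(t)\geq ce^{-Ct}$ for every $\alpha$.

If $\alpha>\alpha_c$, Theorem \ref{thm:perc}(a) gives $\PP\{n\leq|\Cl|\leq An\}\geq e^{-C\sqrt n}$ for a large constant $A$ and all large $n$. The remaining lower bound follows from \eqref{eq:size}. \qed

\subsection{Proof of Theorem \ref{thm:critical}}
(1) By \eqref{eq:palm} and Proposition \ref{prop:pattern}, uniformly for $\lambda$ near $\lambda_c$,
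\[ \int b_k^2\,d\mu_\alpha\geq\EE\Big[\frac{b(\Cl)^2}{|\Cl|};|\Cl|<\infty\Big]\geq\delta^2\,\EE\big[|\Cl|;|\Cl|<\infty\big]-C. \]
Now apply Theorem \ref{thm:perc}(b).

(2) We may use $\lambda$ as the parameter. For complex $z$ near $\lambda$,
\[ \big|z^{|Y|}e^{-zv(Y)}\big|\leq e^{C|z-\lambda||Y|}\,\lambda^{|Y|}e^{-\lambda v(Y)}. \]
So if $|Y|$ has an exponential moment under the restriction of $\nu_\lambda$ to a set $\A$, the density in \eqref{eq:nu} extends holomorphically near $\lambda$, with values in $L^1(\A,\rho)$.

For $\lambda<\lambda_c$, Theorem \ref{thm:perc}(a) allows us to take for $\A$ the set of all configurations. Pushing forward to $\G$ and dividing by the total mass proves analyticity in $\ell^1(\G)$. For arbitrary $\lambda$, Proposition \ref{prop:pattern} allows us to take the configurations of one type $\gamma$. Their $\nu_\lambda$-mass is therefore analytic on $(0,\infty)$. These masses are positive, so the ratios $a_\gamma/a_{\gamma'}$ are analytic.

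Suppose that the limit law continues analytically across $\lambda_c$. Then there is a bounded holomorphic function $F=(F_\gamma)$, from a disc $\Omega$ centered at $\lambda_c$ to complex $\ell^1(\G)$, which equals the limit law at real points to the left of $\lambda_c$. The functions
\[ g_t=\sum_{\gamma:\,b_k(\gamma)\geq t}F_\gamma \]
are uniformly bounded on $\Omega$. Fix a nondegenerate compact interval $\Gamma\subset\Omega\cap(0,\lambda_c)$. We have $b(Y)\leq C|Y|^m$, and $|\Cl|$ is stochastically increasing in $\lambda$. So Theorem \ref{thm:perc}(a) gives $|g_t|\leq C\exp(-ct^{1/m})$ on $\Gamma$.

The harmonic measure of $\Gamma$ in $\Omega\setminus\Gamma$ is bounded below near $\lambda_c$. Since $\log|g_t|$ is subharmonic, the same bound, with other constants, holds on a neighborhood of $\lambda_c$. The second moment of $b_k$ then stays bounded as $\lambda\uparrow\lambda_c$, contradicting (1).

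(3) The upper bounds follow from Lemma \ref{lemma:upper}, together with Theorem \ref{thm:perc}(c) when $d$ is large. In that case we also have $\PP\{n\leq|\Cl|\leq An\}\geq cn^{-1/2}$ for a large constant $A$, and \eqref{eq:size} gives the lower bound.

Let $d=2$. By Theorem \ref{thm:perc}(d), planar duality and the FKG inequality, with probability at least $c$ there is a circuit around the origin in $[-4n,4n]^2\setminus[-2n,2n]^2$ that avoids $\U(P)$. Independently, for large $n$, $\U(P)$ crosses $[-n,n]^2$ with probability at least $c$. Together these events produce a finite component with at least $n$ points inside $[-4n,4n]^2$. Hence $\nu\{|Y|\geq n\}\geq cn^{-2}$, and \eqref{eq:size} applies. \qed

\section{Existence of rich topologies}\label{sec:rich}

In this section we prove Proposition \ref{prop:rich}. We choose the centers so that, in suitable coordinates near the origin, the union of the balls is almost periodic in $m$ directions. Each period then carries a cycle.

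\subsection{The configuration}
Set
\[ q=\min\{k+1,\,d-m+1\},\qquad j=k+1-q,\qquad\tau=\frac j4+\frac18,\qquad h=N^{-3}. \]
Then $q\geq m\geq2$ and $0\leq j\leq m-1$. We work in the subspace $\R^{d'}=\R^m\times\R^{q-1}$ of $\R^d$, where $d'=m+q-1\leq d$.

Let $v_1,\dots,v_q$ be the vertices of a regular simplex inscribed in the unit sphere of $\R^{q-1}$, so that $\sum v_i=0$. Let $X$ consist of the points
\[ p_{i,\ell}=\Big(qh\ell\,e_i,\ \big(1+\tfrac12w_\ell\big)v_i\Big),\qquad w_\ell=-h^2\big(q(q-1)\ell^2+\tau\big). \]
For $1\leq i\leq m$, the integer $\ell$ ranges over $[-N,N]$. For $m<i\leq q$ we take only $\ell=0$, and the first entry is $0$. For large $N$, the set $X$ has at most $CN$ points, lies in $B(0,4/3)$, and has mutual distances at least $h$.

Write a point of $\R^{d'}$ as $p=(hy,z)$, and put $y_i=0$ for $m<i\leq q$. Expanding the square gives
\begin{equation}\label{eq:expand}
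|p-p_{i,\ell}|^2-1=h^2\big(|y|^2-qy_i^2+q(y_i-\ell)^2-\tau\big)-2\langle z,v_i\rangle+\big|z-\tfrac12w_\ell v_i\big|^2.
\end{equation}
Let $\|y_i\|$ denote the distance from $y_i$ to $\Z$. Define
\[ F(y)=\sum_{i=1}^m\|y_i\|^2,\qquad u_i=2h^{-2}\langle z,v_i\rangle-|y|^2+qy_i^2-q\|y_i\|^2+F(y)\quad(1\leq i\leq q). \]
The vector $u$ lies in the hyperplane $E=\{u\in\R^q:\sum u_i=0\}$. Since $z\mapsto(\langle z,v_i\rangle)_i$ is a linear isomorphism onto $E$, the map $p\mapsto(y,u)$ is a homeomorphism from $\R^{d'}$ to $\R^m\times E$. We use it as a system of coordinates. Let
\[ \Delta=\{u\in E:\max_iu_i\leq1\}. \]
This is a $(q-1)$-simplex with $0$ in its interior. Note that $\max_iu_i\geq0$ on $E$.

On $[-N,N]^m\times\Delta$ we have $|z|=O(h^2N^2)$, and also $w_\ell=O(h^2N^2)$. So the last term of \eqref{eq:expand} is $O(h^4N^4)=O(h^2N^{-2})$. The minimum over $\ell$ of the sum of the other terms is $h^2(F(y)-\tau-u_i)$. Thus, uniformly on $[-N,N]^m\times\Delta$,
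\begin{equation}\label{eq:model}
\dist(p,X)^2-1=h^2\Big(F(y)-\tau-\max_iu_i+O(N^{-2})\Big).
\end{equation}

\subsection{Proof of Proposition \ref{prop:rich}}
Consider the two cubes
\[ \kappa=[0,1]^{j+1}\times\{0\}^{m-j-1},\qquad\kappa'=\{\tfrac12\}^j\times[-\tfrac12,\tfrac12]^{m-j} \]
in $\R^m$. For each $\omega\in(2\Z)^m$ with $|\omega|_\infty\leq N-1$, define, in the coordinates $(y,u)$,
\[ S_\omega=\partial\big((\omega+\kappa)\times\Delta\big),\qquad S'_\omega=(\omega+\partial\kappa')\times\{0\}. \]
There are at least $(N-1)^m$ such $\omega$. The sphere $S_\omega$ has dimension $j+q-1=k$, and $S'_\omega$ has dimension $m-j-1=d'-k-1$.

A point of $\partial\kappa$ has at most $j$ noninteger coordinates, so $F\leq j/4$ there. On all of $\kappa$ we have $F\leq(j+1)/4$, and on $\partial\Delta$ we have $\max_iu_i=1$. Hence $F-\tau-\max_iu_i\leq-1/8$ on $S_\omega$. A point of $\partial\kappa'$ has at least $j+1$ coordinates in $\frac12+\Z$, so $F-\tau-\max_iu_i\geq1/8$ on $S'_\omega$. By \eqref{eq:model}, for large $N$,
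\begin{equation}\label{eq:margin}
\dist(\cdot,X)\leq1-\frac{h^2}{20}\ \text{ on }S_\omega,\qquad\dist(\cdot,X)\geq1+\frac{h^2}{20}\ \text{ on }S'_\omega.
\end{equation}

The sphere $S'_\omega$ bounds the disc $(\omega+\kappa')\times\{0\}$, which is disjoint from $S_{\omega'}$ for $\omega'\neq\omega$. The disc meets $S_\omega$ in exactly one point, namely $u=0$ and $y=\omega+(\frac12,\dots,\frac12,0,\dots,0)$, with $j$ entries equal to $\frac12$. There $S_\omega$ is tangent to the span of $e_1,\dots,e_j$ and $E$, while the disc is tangent to the span of $e_{j+1},\dots,e_m$. The intersection is transverse, so the linking number of $S_\omega$ and $S'_{\omega'}$ is $\pm\delta_{\omega\omega'}$.

Now let $Y\subset\R^d$ be obtained by moving each point of $X$ by at most $h^2/30=N^{-6}/30$. Let $\pi$ be the orthogonal projection onto $\R^{d'}$. By \eqref{eq:margin}, $\U(Y)$ contains every $S_\omega$, and $\pi(\U(Y))$ misses every $S'_\omega$. By Lemma \ref{lemma:link}, the classes $[S_\omega]$ are independent in $H_k(\pi(\U(Y)))$. Since $\pi$ fixes these spheres, the classes are independent in $H_k(\U(Y))$ as well. Thus $b(Y)\geq(N-1)^m$.

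Finally, $|p_{i,0}|=1-h^2\tau/2\leq1-h^2/16$. So the $q$ perturbed balls with $\ell=0$ all contain the origin. Every other center is at distance $o(1)$ from the center of one of them. Hence $\U(Y)$ is connected. \qed

\end{document}
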